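\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SG}{\mathfrak{S}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ssh}{\Cup}
\newcommand{\mk}[1]{\underline{#1}}
\newcommand{\sm}{{\circ}}
\newcommand{\la}{{\bullet}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ic}{Ic}
\DeclareMathOperator{\Mc}{Mc}
\DeclareMathOperator{\Sc}{Sc}

\title[A folding proof of the multivariate equidistribution]
{A folding proof of the multivariate Foata--Sch\"utzenberger equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

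\begin{abstract}
Hivert, Novelli and Thibon proved that the sorted invcode, majcode and
saillance code are equidistributed on an inverse descent class, with a flagged
ribbon Schur function as generating function. We give a short self-contained
proof. It rests on one observation: when the letters of a shuffle are laid down
one by one at the two ends of a row, according to a simple reversible rule, the
entries of the majcode become numbers of inversions.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{descents} of a permutation $\sigma$ are the positions $i$ such that
$\sigma(i)>\sigma(i+1)$. They form a set $\Des(\sigma)$, whose sum is the
\emph{major index} $\maj(\sigma)$. MacMahon~\cite{MM} found that $\maj$ is
distributed over $\SG_n$ like the number of inversions, and Foata and
Sch\"utzenberger~\cite{FS} sharpened this to
\begin{equation}
\label{FS}
\sum_{\Des(\sigma)=D} q^{\inv(\sigma)}
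=\sum_{\Des(\sigma)=D} q^{\maj(\sigma^{-1})}.
\end{equation}
Each of the two statistics is the sum of the entries of a vector, the invcode
$\Ic$ and the majcode $\Mc$ respectively. Hivert, Novelli and Thibon~\cite{HNT}
showed that one may keep all the entries, forgetting only their order, and they
added a third vector, the saillance code $\Sc$:
\begin{equation}
\label{HNT}
\sum_{\Des(\sigma)=D} x_{\Ic(\sigma^{-1})}
=\sum_{\Des(\sigma)=D} x_{\Mc(\sigma^{-1})}
=\sum_{\Des(\sigma)=D} x_{\Sc(\sigma^{-1})},
\end{equation}
where $x_c=x_{c_1}\cdots x_{c_n}$. The common value is a flagged ribbon Schur
function, and $x_i=q^i$ gives back~\eqref{FS}. Further refinements are due to
Han~\cite{Han} and Dzhumadil'daev~\cite{Dz}.

As in~\cite{HNT}, we reduce~\eqref{HNT} to a statement on the shuffles of
$12\cdots k$ with a word in larger letters. The difficulty lies with the
majcode, for which \cite[Lemmas 6.2--6.5]{HNT} proceeds in four steps. The slots
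of a word are labelled by the increments of $\maj$, in the manner of
Carlitz~\cite{Car}; the first labels are shown to form an interval; this interval
is shown to survive an insertion; and an induction finds the only admissible
ordering of a given multiset of labels. Han~\cite{Han} quotes the outcome.
Novick~\cite{Nov} and Ji and Zhang~\cite{JZ} follow a similar route, starting from
the insertion lemma of~\cite{HLR}, for shuffles of two arbitrary words. Other
bijections for the major index of shuffles were given by Goulden~\cite{Gou} and
Stadler~\cite{Sta}.

In this note, the four steps are replaced by a single rearrangement of the
letters, the \emph{fold}. The entries of the majcode are read directly on the
folded word (Lemma~\ref{read}), and folding is undone by removing letters from
the two ends (Lemma~\ref{unfold}). No labelling of slots is needed for the
majcode, nor even the fact that the three codes are bijections.

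The resulting correspondence between shuffles and multisets is necessarily that
of \cite{HNT,Nov}. What appears to be new is its description by a fold, and the
proof that this affords. When both shuffled words are increasing, the fold
amounts to Foata's second fundamental transformation~\cite{Fo} on two letters, in
the form given by Sagan and Savage~\cite[Section 2]{SS}.

The proof occupies Sections~\ref{sec-gf} and~\ref{sec-fold}, and uses none of
these results. Section~\ref{sec-acc} recovers the extension of~\eqref{HNT} to the
acceptable codes of~\cite{HNT}.

\section{Notations}

\subsection*{Words and shuffles}

Permutations are written as words $w=w_1\cdots w_n$, and $\id_k=12\cdots k$. The
set $\SG_0$ consists of the empty word. Descents and $\maj$ make sense for any
word $w$ with distinct integer letters; $\des(w)$ is its number of descents and
$|w|$ its length.

For $\beta\in\SG_m$, let $\beta[k]$ be the word obtained by adding $k$ to every
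letter. The \emph{shifted shuffle} $\id_k\ssh\beta$ is the set of those
$w\in\SG_{k+m}$ having both $\id_k$ and $\beta[k]$ as subwords.

The descents of $w^{-1}$ are called the \emph{recoils} of $w$. Thus $i$ is a
recoil when $i+1$ stands to the left of $i$ in $w$.

\subsection*{Compositions}

Given a composition $I=(i_1,\ldots,i_r)$ of $n$, put $d_0=0$,
$d_j=i_1+\cdots+i_j$, and $\Des(I)=\{d_1,\ldots,d_{r-1}\}$. Let
$X_m=\{x_0,\ldots,x_m\}$ be a set of commuting indeterminates, and let $h_k$ be
the complete homogeneous symmetric function, with $h_0=1$ and $h_k=0$ for $k<0$.
The \emph{flagged ribbon Schur function} of $I$ is
\begin{equation}
\label{det}
r_I(\X_I)=\det\bigl(h_{d_q-d_{p-1}}(X_{n-d_q})\bigr)_{1\le p,q\le r}.
\end{equation}

\subsection*{Codes}

Let $w\in\SG_n$ and $1\le j\le n$. Erasing from $w$ the letters smaller than $j$
leaves a word $u\,j\,v$. The $j$-th entries of the \emph{invcode}, the
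\emph{majcode} and the \emph{saillance code} (or \emph{scode}) of $w$ are
\begin{equation}
\label{codes}
\begin{split}
\Ic_j(w)&=|u|,\\
\Mc_j(w)&=\maj(u\,j\,v)-\maj(uv),\\
\Sc_j(w)&=\begin{cases}
n+1-a&\text{if $u$ ends with the letter $a$,}\\
0&\text{if $u$ is empty.}
\end{cases}
\end{split}
\end{equation}
In particular, $\Ic(\sigma^{-1})$ is the Lehmer code of $\sigma$. For example,
$w=3142$ has $\Ic(w)=1200$, $\Mc(w)=2200$ and $\Sc(w)=2100$.

If $C$ is any of the three codes, the definitions give
\begin{equation}
\label{tail}
C_{k+j}(w)=C_j(\beta)\qquad\text{for all } w\in\id_k\ssh\beta .
\end{equation}

\section{Generating functions for codes}
\label{sec-gf}

\begin{theorem}[Hivert--Novelli--Thibon]
\label{main}
Let $C$ be one of $\Ic$, $\Mc$, $\Sc$. For every composition $I$ of $n$,
\begin{equation}
F_I:=\sum_{\substack{\sigma\in\SG_n\\ \Des(\sigma)=\Des(I)}}x_{C(\sigma^{-1})}
=r_I(\X_I).
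\end{equation}
Hence the nondecreasing rearrangements of $\Ic(\sigma^{-1})$, $\Mc(\sigma^{-1})$
and $\Sc(\sigma^{-1})$ are equidistributed on each descent class.
\end{theorem}

For example, with $I=(2,2)$, each code gives
\[
h_2(X_2)h_2(X_0)-h_4(X_0)=x_0^2\,(x_0x_1+x_0x_2+x_1^2+x_1x_2+x_2^2).
\]
Everything follows from a formula for one shuffle, also due to~\cite{HNT}.

\begin{proposition}
\label{shuf}
Let $C$ be one of $\Ic$, $\Mc$, $\Sc$. For $k\ge1$, $m\ge0$ and $\beta\in\SG_m$,
\begin{equation}
\label{eq-shuf}
\sum_{w\in\id_k\ssh\beta}x_{C_1(w)}\cdots x_{C_k(w)}=h_k(X_m).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, assuming the proposition]
For $r=1$, take $m=0$ in~\eqref{eq-shuf}. For $r\ge2$, put $k=i_1$,
$J=(i_2,\ldots,i_r)$ and $K=(i_1+i_2,i_3,\ldots,i_r)$. As $\beta\in\SG_{n-k}$
runs over the permutations with recoil set $\Des(J)$, the sets $\id_k\ssh\beta$
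partition the permutations whose recoils other than $k$ are
$d_2,\ldots,d_{r-1}$. These are the permutations with recoil set $\Des(I)$ or
$\Des(K)$. So \eqref{tail} and \eqref{eq-shuf} give
\[
F_I=h_k(X_{n-k})\,F_J-F_K .
\]
The first column of~\eqref{det} is $(h_k(X_{n-k}),1,0,\ldots,0)$, and the two
corresponding minors are $r_J(\X_J)$ and $r_K(\X_K)$. The determinant thus obeys
the same recurrence, and the theorem follows by induction on $r$.
\end{proof}

We now fix $k$ and $\beta\in\SG_m$, and put $n=k+m$. Call the letters
$1,\ldots,k$ \emph{small} and the others \emph{large}. The \emph{pattern} of a
word is obtained by writing $\sm$ for each small letter and $\la$ for each large
one. Let $\PP$ be the set of words with $k$ symbols $\sm$ and $m$ symbols $\la$.
Each $P\in\PP$ is the pattern of exactly one element of $\id_k\ssh\beta$.

Let $g_j(P)$ be the number of $\la$ to the left of the $j$-th $\sm$ of $P$. The
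vector $g(P)$ runs once over the sequences $0\le g_1\le\cdots\le g_k\le m$, so
that
\begin{equation}
\label{hk}
\sum_{P\in\PP}x_{g(P)}=h_k(X_m).
\end{equation}
Since the small letters of $w\in\id_k\ssh\beta$ come in increasing order, the
words $u$ and $v$ of~\eqref{codes} are easy to describe when $j$ is small:
\begin{equation}
\label{uv}
\begin{gathered}
\text{$u$ consists of the large letters preceding $j$ in $w$,}\\
\text{$v$ consists of all the letters following $j$ in $w$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{shuf} for $\Ic$ and $\Sc$]
Let $P$ be the pattern of $w$, and let $j\le k$. By~\eqref{uv},
$\Ic_j(w)=g_j(P)$ and $\Sc_j(w)=\tau(g_j(P))$, where $\tau(0)=0$ and
$\tau(i)=m+1-\beta_i$ for $1\le i\le m$. Since $\tau$ permutes $\{0,\ldots,m\}$
and $h_k$ is symmetric, both cases follow from~\eqref{hk}.
\end{proof}

For $\Ic$, no variable has been moved. Hence~\eqref{eq-shuf} remains true for
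this code in noncommuting variables, $h_k$ being read as the sum of the
nondecreasing words of length $k$. Iterating it with~\eqref{tail} gives the
noncommutative product formula of~\cite[Theorem 5.1]{HNT}.

\section{Folding and the majcode}
\label{sec-fold}

The majcode is also read on a pattern, once the shuffle has been folded.

\begin{definition}
Let $w\in\id_k\ssh\beta$. The letter $w_t$ is \emph{marked} if $t<n$ and the last
large letter of $w_1\cdots w_t$ exists and is greater than $w_{t+1}$. The
\emph{fold} $\phi(w)$ is built by laying down $w_1,w_2,\ldots,w_n$ in turn, each
marked letter at the left end of the row and each unmarked letter at the right
end.
\end{definition}

For example, with $k=4$ and $\beta[4]=68597$, and marked letters underlined,
\begin{equation}
\label{ex}
w=\mk6\,1\,\mk8\,\mk2\,\mk5\,\mk3\,4\,\mk9\,7,
\qquad
\phi(w)=\mk9\,\mk3\,\mk5\,\mk2\,\mk8\,\mk6\,1\,4\,7 .
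\end{equation}

\begin{lemma}
\label{read}
For every small letter $j$, the entry $\Mc_j(w)$ is the number of large letters
to the left of $j$ in $\phi(w)$.
\end{lemma}

In~\eqref{ex}, these numbers are $4,2,1,4$ for $j=1,2,3,4$. Accordingly, erasing
$1,2,3,4$ in turn from $w$ takes the major index through the values
$17,13,11,10,6$.

\begin{proof}
Let $u$ and $v$ be as in~\eqref{uv}. Inserting $j$ between them moves each
descent of $v$ one step to the right. If $u$ is nonempty, then $u\,j\,v$ has a
descent at position $|u|$, and $uv$ already had one there exactly when $j$ is
marked. There is no descent just after $j$. Therefore
\begin{equation}
\label{incr}
\Mc_j(w)=\des(v)+\begin{cases}
0&\text{if $j$ is marked,}\\
|u|&\text{otherwise.}
\end{cases}
\end{equation}
Now count the large letters to the left of $j$ in $\phi(w)$. The $|u|$ large
letters laid before $j$ are all on its right if $j$ is marked, and all on its
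left otherwise. Those laid after $j$ are on its left exactly when they are
marked. A large letter is marked precisely when the next letter of $w$ is
smaller, and a small letter is never followed by a smaller one. So $v$ contains
$\des(v)$ marked large letters, and the total is~\eqref{incr}.
\end{proof}

\begin{lemma}
\label{unfold}
The map sending $w$ to the pattern of $\phi(w)$ is a bijection from
$\id_k\ssh\beta$ to $\PP$.
\end{lemma}

For instance, the fold in~\eqref{ex} has pattern $\la\sm\la\sm\la\la\sm\sm\la$.
The last letter of $w$ is unmarked, so it is the $\la$ at the right end, and
$w_9=7$. As $9>7$, the preceding letter is marked; it is the $\la$ at the left
end, and $w_8=9$. As $5<9$, we return to the right end and find a $\sm$, so that
$w_7=4$, and so on.

\begin{proof}
Both sets have $\binom nk$ elements, so it is enough to recover $w$ from the
pattern. Suppose that we know $w_{t+1}\cdots w_n$ and the pattern $P_t$ of the
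row just after $w_t$ was laid, as is the case for $t=n$. The last large letter of
$w_1\cdots w_t$, if any, is the last letter of $\beta[k]$ missing from
$w_{t+1}\cdots w_n$. We thus know whether $w_t$ is marked, that is, at which end
of $P_t$ it lies. If the symbol at that end is $\la$, then $w_t$ is the large
letter just found. If it is $\sm$, then $w_t$ is the last letter of $\id_k$
missing from $w_{t+1}\cdots w_n$. Removing the symbol gives $P_{t-1}$, and we
continue.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shuf} for $\Mc$]
Let $P$ be the pattern of $\phi(w)$. By Lemma~\ref{read},
$(\Mc_1(w),\ldots,\Mc_k(w))$ is a rearrangement of $g(P)$. By
Lemma~\ref{unfold}, $P$ runs once over $\PP$. Now apply~\eqref{hk}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Acceptable codes}
\label{sec-acc}

Theorem~\ref{main} is extended in~\cite[Section 7]{HNT} to a class of codes
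defined by axioms. This extension is not needed above. We include it because the
induction of~\cite{HNT} can be condensed into the Pascal recurrence for $h_k$.

For $\beta\in\SG_m$ and $0\le p\le m$, let $1\ssh_p\beta$ be the result of
inserting $1$ after the first $p$ letters of $\beta[1]$. A family of maps
$C:\SG_n\to\mathbb N^n$ ($n\ge0$) is an \emph{acceptable code} if, for each
$m\ge0$ and each $\beta\in\SG_m$, there is a permutation $\tau_\beta$ of
$\{0,\ldots,m\}$ such that, for all $0\le p\le m$ and $\beta'=1\ssh_p\beta$,
\begin{equation}
\label{acc}
C(\beta')=(\tau_\beta(p),C(\beta))
\quad\text{and}\quad
\tau_{\beta'}(\{0,\ldots,p\})=\tau_\beta(\{0,\ldots,p\}).
\end{equation}

\begin{theorem}[{\cite[Theorem 7.2]{HNT}}]
The conclusion $F_I=r_I(\X_I)$ of Theorem~\ref{main} holds for every acceptable
code.
\end{theorem}

\begin{proof}
The first half of~\eqref{acc} implies~\eqref{tail}, so we only
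need~\eqref{eq-shuf}. Let $H_k(\beta,p)$ be the sum in~\eqref{eq-shuf},
restricted to the shuffles in which no small letter has more than $p$ large
letters on its left. Put $H_0(\beta,p)=1$, and $H_k(\beta,-1)=0$ for $k\ge1$. For
$k\ge1$ and $p\ge0$, the letter $k$ has either fewer than $p$ or exactly $p$
large letters on its left, whence
\[
H_k(\beta,p)=H_k(\beta,p-1)+y\,H_{k-1}(\beta',p),
\qquad y=x_{\tau_\beta(p)},\quad \beta'=1\ssh_p\beta .
\]
Let $Y=\{x_{\tau_\beta(0)},\ldots,x_{\tau_\beta(p)}\}$. By~\eqref{acc}, this set
is unchanged when $\beta$ is replaced by $\beta'$. Since
$h_k(Y)=h_k(Y\setminus\{y\})+y\,h_{k-1}(Y)$, induction on $k+p$ gives
$H_k(\beta,p)=h_k(Y)$. For $p=m$, this is~\eqref{eq-shuf}.
\end{proof}

\section{Table}

Here are the two shuffles $12\ssh12$ and $12\ssh21$, with their folds and their
codes. In each half of the table, every pattern occurs once, and the first two
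entries of each code run over the six multisets of size $2$ on $\{0,1,2\}$.
\[
\begin{array}{cccccc}
w&\phi(w)&\text{pattern of }\phi(w)&\Mc(w)&\Ic(w)&\Sc(w)\\ \hline
1234&1234&\sm\sm\la\la&0000&0000&0000\\
1\mk324&3124&\la\sm\sm\la&1100&0100&0200\\
13\mk42&4132&\la\sm\la\sm&1200&0200&0100\\
\mk3\mk124&1324&\sm\la\sm\la&0100&1100&2200\\
\mk31\mk42&4312&\la\la\sm\sm&2200&1200&2100\\
3\mk4\mk12&1432&\sm\la\la\sm&0200&2200&1100\\ \hline
12\mk43&4123&\la\sm\sm\la&1110&0010&0010\\
1\mk4\mk23&2413&\sm\la\sm\la&1010&0110&0110\\
1\mk4\mk32&3412&\la\la\sm\sm&2210&0210&0210\\
\mk4\mk1\mk23&2143&\sm\sm\la\la&0010&1110&1110\\
\mk4\mk1\mk32&3142&\la\sm\la\sm&1210&1210&1210\\
\mk4\mk3\mk12&1342&\sm\la\la\sm&0210&2210&2210
\end{array}
\]

\end{document}
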